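\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\diam}{\operatorname{diam}}

\title{\textbf{A short proof of the Martin--Świątkowski theorem\\ on Gromov boundaries.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} Martin and Świątkowski proved that the boundary of an infinitely ended hyperbolic group, split over finite subgroups, is determined by the homeomorphism types of the boundaries of the nonelementary factors. We give a short proof of this theorem and of its partial converse. The proof uses no model of the boundary and no quasi-isometric classification of free products. The homeomorphism is obtained as the intersection of a decreasing sequence of closed relations.

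\section{Introduction}

When a hyperbolic group splits over finite subgroups, its Gromov boundary is assembled from copies of the boundaries of the factors. A.~Martin and J.~Świątkowski \cite{MS} showed that the result depends only on which topological spaces are used. The purpose of this note is to give a simpler proof of their theorem.

The original argument builds a model for the boundary of a free product, identifies it with the Gromov boundary, and constructs a homeomorphism between two such models. General splittings are then reduced to free products by the quasi-isometry theorem of P.~Papasoglu and K.~Whyte \cite{PW}. S.~Zbinden \cite{Zb} follows the same scheme for Morse boundaries, and M.~Hamann \cite{Ham} proves a version for quasi-transitive graphs.

A second approach, the closest to ours, is due to Świątkowski \cite{Sw}. He constructs a space called the \emph{dense amalgam} by means of an inverse limit, characterizes it by axioms, proves several algebraic identities for it, and verifies the axioms for boundaries of non-elementary graphs of groups. M.~Kandybo and Świątkowski \cite{KS} have recently verified them for arbitrary $E\mathcal Z$-boundaries.

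We keep the idea of using such axioms, but we compare two spaces satisfying them directly. No model has to be built, and no map has to be checked for continuity point by point. The theorem of Papasoglu and Whyte, and the identities for dense amalgams, are replaced by the observation that $G*\bbZ$ is both an HNN extension and a free product.

\bigskip
Here are the statements. All graphs of groups are finite and connected. As usual, we take for granted that a graph of hyperbolic groups with finite edge groups has hyperbolic fundamental group. For such a graph of groups $\cG$, let $h(\cG)$ be the set of homeomorphism types of the boundaries of its nonelementary (that is, neither finite nor virtually cyclic) vertex groups.

\begin{thm}[\cite{MS}]\label{main}
Let $\cG_1,\cG_2$ be graphs of hyperbolic groups with finite edge groups, whose fundamental groups $G_1,G_2$ have infinitely many ends. If $h(\cG_1)=h(\cG_2)$, then $\partial G_1$ and $\partial G_2$ are homeomorphic.
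\end{thm}

Note that the vertex groups may have any number of ends, and that $\cG_i$ may even consist of a single vertex. The partial converse comes out of the same argument.

\begin{thm}[\cite{MS}]\label{converse}
Let $\cG_i$ and $G_i$ be as above, and assume that every infinite vertex group of $\cG_1$ and $\cG_2$ is 1-ended. Then $\partial G_1$ and $\partial G_2$ are homeomorphic if and only if $h(\cG_1)=h(\cG_2)$.
\end{thm}

\bigskip
In Section 2 we associate to a splitting a partition of the boundary with three simple properties. In Section 3 we show that these properties determine the space. Theorems \ref{main} and \ref{converse} are deduced in Sections 4 and 5. Apart from textbook facts about hyperbolic groups and Bass--Serre trees, we quote only Stallings' theorem on ends, which is needed only when one of the $\cG_i$ is a trivial splitting.

\section{Partition of the boundary associated to a splitting.}

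Consider a compact metric space partitioned into closed subsets, called \emph{pieces}. A \emph{block} is a nonempty open and closed set which is a union of pieces. We will be interested in the following properties.

\begin{itemize}
\item[(P1)] For each $\varepsilon>0$, only finitely many pieces have diameter at least $\varepsilon$.
\item[(P2)] For any two distinct pieces, some block contains the first and not the second.
\item[(P3)] If a piece $A$ has more than one point, then every nonempty open set contains a piece homeomorphic to $A$.
\end{itemize}

\noindent The \emph{type} of the partition is the set of homeomorphism types of its pieces with more than one point.

By a \emph{splitting} of a group $G$ we mean a graph of groups with finite edge groups and with fundamental group $G$. It is \emph{nontrivial} if $G$ fixes no vertex of the Bass--Serre tree. This section is devoted to the following result.

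\begin{prop}\label{partition}
Let $\cG$ be a splitting of a nonelementary hyperbolic group $G$. Then the vertex groups of $\cG$ are hyperbolic, and $\partial G$ has a partition satisfying {\rm(P1)} and {\rm(P2)} whose type consists of the boundaries of the infinite vertex groups. If $\cG$ is nontrivial, this partition also satisfies {\rm(P3)}.
\end{prop}

\begin{remark}
Properties (P1)--(P3) are a variant of the axioms (a1)--(a5) of \cite{Sw}, and Proposition \ref{partition} is essentially known from \cite{Sw} and \cite{KS}. As in \cite{KS}, we work inside the given boundary, using the separating sets provided by the edge groups. Hyperbolicity lets us derive what we need from one remark on geodesics, Lemma \ref{excursion}.
\end{remark}

\noindent\textbf{Standard facts.} Let $(\Gamma,d)$ be the Cayley graph of $G$ with respect to a finite generating set $S$. For $X\subset\Gamma$, let $\Lambda X$ be the set of points of $\partial G$ in the closure of $X$. Sets at finite Hausdorff distance have the same limit set. We use the following facts (see \cite{BH,GH,KB}).

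\begin{itemize}
\item[(F1)] If two sequences in $\Gamma$ converge to the same point of $\partial G$, the geodesics joining their corresponding terms eventually miss any given bounded set. Any two distinct points $\xi,\eta\in\partial G$ are joined by a geodesic line. For a visual metric $d_\partial$ on $\partial G$, there are constants $c>0$ and $a>1$ such that $d_\partial(\xi,\eta)\le c\,a^{-d(1,\ell)}$ for every such line $\ell$.
\item[(F2)] A quasiconvex subgroup $H<G$ is hyperbolic, and $\Lambda H\cong\partial H$. This set is empty if $H$ is finite, and has at least two points otherwise.
\item[(F3)] The space $\partial G$ has no isolated points, and every $G$-orbit in it is dense. There are $t\in G$ and $t^\pm\in\partial G$ such that $t^n\to t^+$ uniformly on compact subsets of $\partial G\setminus\{t^-\}$.
\end{itemize}

\noindent\textbf{Projection to the Bass--Serre tree.} Let $T$ be the Bass--Serre tree of $\cG$, with a base vertex $v_0$, and write $G_v$ for the stabilizer of a vertex $v$. For each $s\in S$ choose an edge path in $T$ from $v_0$ to $sv_0$, in such a way that these paths together meet every orbit of vertices. We regard $\Gamma$ as having one edge for each pair in $G\times S$, so that $G$ acts freely on it. Then there is a continuous equivariant map $p:\Gamma\to T$ sending the edge $(1,s)$ along the path chosen for $s$. For a vertex $v$ and an edge $e$ of $T$, put
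$$\Gamma_v=p^{-1}(v),\qquad C_e=p^{-1}(\operatorname{int}e).$$

Let $K$ be the union of the edges $(1,s)$. Then $\Gamma=GK$, and $p(K)$ is a finite subtree. Hence the elements $g$ for which $gK$ meets $\Gamma_v$ form finitely many cosets of $G_v$, and similarly for $C_e$ and the finite stabilizer of $e$. Since $\Gamma_v$ is nonempty and $G_v$-invariant, and there are finitely many orbits of edges, we get:

\begin{itemize}
\item[(a)] $\Gamma_v$ is at finite Hausdorff distance from $G_v$;
\item[(b)] there is $D$ such that $\diam C_e\le D$ for all $e$;
\item[(c)] a bounded subset of $\Gamma$ meets only finitely many of the sets $\Gamma_v$.
\end{itemize}

\noindent\textbf{Halfspaces.} Let $e$ be an oriented edge of $T$ ending at $v$, and let $\bar e$ be the opposite edge. Denote by $H_e$ the preimage under $p$ of the component of $T\setminus\operatorname{int}e$ containing $v$. Then $\Gamma=H_e\sqcup C_e\sqcup H_{\bar e}$, and every path from $H_e$ to $H_{\bar e}$ meets the bounded set $C_e$. By (F1), it follows that
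$$\partial G=\Lambda H_e\sqcup\Lambda H_{\bar e}.$$
In particular, both of these closed sets are open.

\begin{lem}\label{excursion}
Let $e$ end at $v$, and let $\gamma$ be a geodesic segment or line with both endpoints in $H_e\cup\Lambda H_e$. Then every point of $\gamma\setminus H_e$ is within distance $D$ of $\Gamma_v$.
\end{lem}

\begin{proof}
If $\gamma$ is a line, each of its ends eventually avoids $C_e$ and converges to a point outside $\Lambda H_{\bar e}$, so it eventually stays in $H_e$. Thus, in both cases, a point of $\gamma\setminus H_e$ lies on a subsegment joining two points of the frontier of $H_e$. This frontier is contained in $\Gamma_v\cap\overline{C_e}$, so the subsegment has length at most $D$.
\end{proof}

The set $\Gamma_v$ is the intersection of the halfspaces $H_e$ over all edges $e$ ending at $v$. We therefore have the following consequence.

\begin{cor}\label{convex}
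If the endpoints of $\gamma$ lie in $H_e\cup\Lambda H_e$ for every edge $e$ ending at $v$, then $\gamma$ lies in the $D$-neighbourhood of $\Gamma_v$. This applies in particular if they lie in $\Gamma_v\cup\Lambda\Gamma_v$. \qed
\end{cor}

\noindent\textbf{Proof of Proposition \ref{partition}.}
By Corollary \ref{convex} and (a), each $G_v$ is quasiconvex. So $G_v$ is hyperbolic and $\Lambda\Gamma_v\cong\partial G_v$.

Declare two points of $\partial G$ to be in the same piece if they belong to exactly the same sets $\Lambda H_e$. The pieces are closed, they are permuted by $G$, and they satisfy (P2). Each $\Gamma_v$ lies on one side of every edge, so $\Lambda\Gamma_v$ is contained in a single piece. For $v\ne w$, any edge between $v$ and $w$ shows that $\Lambda\Gamma_v$ and $\Lambda\Gamma_w$ are disjoint.

Let $A$ be a piece with more than one point. We claim that $A=\Lambda\Gamma_v$ for some $v$. Orient each edge $e$ of $T$ so that $A\subset\Lambda H_e$. Pick a vertex $x$ of $\Gamma$ on a line joining two points of $A$, and walk in $T$ from $p(x)$ along the oriented edges for as long as possible. The walk never backtracks. So whenever it arrives at a vertex $w$ along an edge $e$, we have $x\notin H_e$, and hence $d(x,\Gamma_w)\le D$ by Lemma \ref{excursion}. By (c), the walk stops at some vertex $v$. All edges at $v$ then point towards $v$. By Corollary \ref{convex}, every line joining two points of $A$ lies in the $D$-neighbourhood of $\Gamma_v$. Thus $A\subset\Lambda\Gamma_v$, which proves the claim.

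In view of (F2), the pieces with more than one point are therefore exactly the sets $\Lambda\Gamma_v$ with $G_v$ infinite, so the type is as stated. Corollary \ref{convex} and (F1) give $\diam\Lambda\Gamma_v\le c\,a^{D-d(1,\Gamma_v)}$, and (P1) follows from (c).

Finally, suppose that $\cG$ is nontrivial. Let $A=\Lambda\Gamma_v$ be a piece, and let $O$ be a nonempty open set. Some element of $G$ moves $v$, and hence moves $A$ off itself, so $A\ne\partial G$. By (F3), there are $g,g'\in G$ with $gt^-\notin A$ and $g't^+\in O$. For large $n$, the piece $g't^ng^{-1}A$ is contained in $O$. This proves (P3). \qed

\section{Homeomorphism type of a partitioned space.}

The aim of this section is to prove the following.

\begin{prop}\label{unique}
Let $Y,Y'$ be nonempty compact metric spaces without isolated points. If they have partitions of the same type satisfying {\rm(P1)--(P3)}, then they are homeomorphic.
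\end{prop}

\begin{remark}
This is essentially the uniqueness of the dense amalgam \cite[Theorem 0.2]{Sw}, and for the empty type it is Brouwer's characterization of the Cantor set. Neither result is used below. Lemmas \ref{cover} and \ref{match} adapt the classical covers of Knaster and Reichbach \cite{KR}. The renumbering in Lemma \ref{match} is a lemma of von Neumann (see \cite{Hal}), and a similar alternating choice appears in \cite[Lemma 4.2]{MS}.
\end{remark}

We begin with three observations, valid in both $Y$ and $Y'$. First, finite unions, intersections and differences of blocks are blocks or are empty. Second, by (P2) and compactness, every neighbourhood of a piece contains a block containing that piece. Third, every piece $A$ has empty interior. If $A$ is a point, this holds by assumption. Otherwise, if $A$ had interior points, some nonempty open set would be a proper subset of $A$, and it would contain a piece by (P3), which is absurd.

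Write $\delta(W)$ for the largest diameter of a piece contained in a block $W$. It is attained by (P1). We put $\delta(\emptyset)=0$.

\subsection{Matching two pieces.}

\begin{lem}\label{cover}
Let $A$ be a piece in a block $U$, and let $\varepsilon>0$. There are a partition of $U\setminus A$ into blocks $U_1,U_2,\dots$ of diameter at most $\delta(U)+\varepsilon$, and points $a_1,a_2,\ldots\in A$, such that $\diam(U_k\cup\{a_k\})\to0$ and every point of $A$ is a cluster point of $(a_k)$.
\end{lem}

\begin{proof}
Choose blocks $U=N_0\supset N_1\supset\cdots$ containing $A$, with $N_j$ inside the $1/j$-neighbourhood of $A$ for $j\ge1$. The sets $W_j=N_{j-1}\setminus N_j$ are disjoint and their union is $U\setminus A$. By (P1), $\delta(W_j)\to0$. Each piece in $W_j$ lies in a block contained in $W_j$ and of diameter at most $\delta(W_j)+\varepsilon/j$. Taking a finite subcover and removing overlaps, we partition $W_j$ into finitely many such blocks. List the blocks obtained for all $j$ as $U_1,U_2,\dots$, and let $a_k$ be a point of $A$ nearest to $U_k$.

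Every $a\in A$ is a limit of points of $U\setminus A$, while each $U_k$ is closed and misses $a$. So every neighbourhood of $a$ meets infinitely many $U_k$. In particular the list is infinite. By construction $\diam(U_k\cup\{a_k\})\to0$, and hence $a$ is a cluster point of $(a_k)$.
\end{proof}

\begin{lem}\label{match}
Let $U\subset Y$ and $U'\subset Y'$ be blocks, let $f:A\to A'$ be a homeomorphism between pieces $A\subset U$ and $A'\subset U'$, and let $\varepsilon>0$. The partitions $(U_k)$ of $U\setminus A$ and $(U'_k)$ of $U'\setminus A'$ given by Lemma \ref{cover} can be numbered so that
$$Q=\operatorname{graph}(f)\cup\bigcup_k\,(U_k\times U'_k)$$
is a closed subset of $U\times U'$.
\end{lem}

\begin{proof}
Let $a_k\in A$ and $a'_k\in A'$ be the points given by Lemma \ref{cover}. Both sequences $(f(a_k))$ and $(a'_k)$ cluster at every point of $A'$. At step $n$, take the first unused term of the first sequence if $n$ is odd, and of the second if $n$ is even. Pair it with an unused term of the other sequence at distance less than $1/n$, and give both terms the new index $n$. Every term gets used, and after this renumbering the distance from $f(a_k)$ to $a'_k$ tends to $0$.

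The graph of $f$ and the sets $U_k\times U_k'$ are closed. So it suffices to consider a limit $(y,y')$ of points of $U_{k_n}\times U'_{k_n}$ with $k_n\to\infty$. Then $a_{k_n}\to y$ and $a'_{k_n}\to y'$. Hence $y\in A$ and $f(y)=y'$.
\end{proof}

\subsection{Construction of the homeomorphism $Y\to Y'$.}

Call a closed set $R\subset Y\times Y'$ a \emph{matching} if it is the union of the graph of a bijection $Z\to Z'$, for some $Z\subset Y$ and $Z'\subset Y'$, and of a family of \emph{boxes} $V_i\times V_i'$. Here the $V_i$ are blocks partitioning $Y\setminus Z$, and the $V_i'$ are blocks partitioning $Y'\setminus Z'$.

We define matchings $R_0\supset R_1\supset\cdots$, starting with the single box $R_0=Y\times Y'$. To obtain $R_n$, we treat each box $U\times U'$ of $R_{n-1}$ as follows.

\begin{itemize}
\item If $n$ is odd, choose a piece $A\subset U$ of largest diameter, and a piece $A'\subset U'$ homeomorphic to it. If the common type is nonempty, then by (P3) $A$ has more than one point and $A'$ exists. If the type is empty, all pieces are points and any $A'$ will do.
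\item If $n$ is even, choose first a piece $A'\subset U'$ of largest diameter, and then, in the same way, a piece $A\subset U$ homeomorphic to it.
\end{itemize}

\noindent In both cases, replace the box by the set $Q$ of Lemma \ref{match}, with $\varepsilon=1/n$. This removes from $R_{n-1}$ the union of the open sets $(U\times U')\setminus Q$. So $R_n$ is closed, and it is again a matching.

\medskip
\noindent\textbf{Proof of Proposition \ref{unique}.}
Let $R=\bigcap_nR_n$, and fix $y\in Y$. The fibres $R_n(y)=\{y':(y,y')\in R_n\}$ form a decreasing sequence of nonempty compact sets, so their intersection $R(y)$ is nonempty. We claim that it is a single point.

This is clear if $y$ belongs to the set $Z$ of some $R_n$. Otherwise, each $R_n$ has a box $V_n\times V'_n$ with $y\in V_n$, and $R_n(y)=V_n'$. Let $A'_n\subset V'_{n-1}\setminus V'_n$ be the piece chosen in $V'_{n-1}$ at step $n$. These pieces are pairwise distinct, so $\diam A'_n\to0$ by (P1). For even $n$ we have
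$$\diam V'_n\le\delta(V'_{n-1})+1/n=\diam A'_n+1/n,$$
and the claim follows.

Symmetrically, using odd $n$, every point of $Y'$ is related by $R$ to exactly one point of $Y$. Thus the projections of the compact set $R$ to $Y$ and to $Y'$ are continuous bijections, hence homeomorphisms. \qed

\section{The proof of Theorem \ref{main}.}

Propositions \ref{partition} and \ref{unique}, together with (F3), give the following.

\begin{cor}\label{nontrivial}
Suppose that two nonelementary hyperbolic groups have nontrivial splittings whose infinite vertex groups give the same set of homeomorphism types of boundaries. Then the two groups have homeomorphic boundaries. \qed
\end{cor}

It remains to allow for trivial splittings, and for the fact that $h(\cG)$ ignores virtually cyclic vertex groups. We deal with both at once by splitting $G_i*\bbZ$ in two ways. (The group $G*\bbZ$ also appears in \cite[Section 5]{MS}, where it is handled by means of \cite{PW}.) Recall Stallings' theorem \cite{St}: a finitely generated group with infinitely many ends has a nontrivial splitting over a finite subgroup.

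\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
The groups $G_i$ and $G_i*\bbZ$ are nonelementary hyperbolic.

Take a nontrivial splitting of $G_i$: either $\cG_i$ itself or, if $\cG_i$ is trivial, one given by Stallings' theorem. Add to it a loop with trivial edge group. This yields a splitting of $G_i*\bbZ$ with the same vertex groups. It is nontrivial, since the new stable letter fixes no vertex. By Corollary \ref{nontrivial},
$$\partial G_i\cong\partial(G_i*\bbZ).$$

Now attach to $\cG_i$ a new vertex with group $\bbZ$, along an edge with trivial group. This yields another splitting of $G_i*\bbZ$. It is nontrivial, since it collapses to the free product decomposition. The boundaries of its infinite vertex groups are, up to homeomorphism, the members of $h(\cG_i)$ and the two-point space. This list is the same for $i=1$ and $i=2$, so Corollary \ref{nontrivial} gives
$$\partial(G_1*\bbZ)\cong\partial(G_2*\bbZ).$$
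Hence $\partial G_1\cong\partial G_2$. \qed

\section{Splittings with 1-ended factors.}

\noindent\textbf{Proof of Theorem \ref{converse}.}
One implication is Theorem \ref{main}. For the other, consider the partition of $\partial G_i$ associated to $\cG_i$ by Proposition \ref{partition}. A 1-ended hyperbolic group is nonelementary and has connected boundary, so this partition has type $h(\cG_i)$ and its pieces are connected. By (P2), the pieces are exactly the connected components of $\partial G_i$. Thus $h(\cG_i)$ is the set of homeomorphism types of the components with more than one point, which is a topological invariant of $\partial G_i$. \qed

\end{document}
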